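\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
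\newcommand{\CV}{\mathcal{V}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FQ}{\mathfrak{Q}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\piPT}{\pi\textup{-}\mathsf{PT}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
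\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}
\title[$\pi$-stable pairs on elliptic threefolds]{$\pi$-stable pairs on elliptic threefolds: projectivity, wall-crossing and an odd Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:X\to B$ be a smooth Weierstra{\ss} threefold. Oberdieck and Schimpf showed that $\pi$-stable pairs on $X$ are parametrized by a proper algebraic space, and made two conjectures about the resulting descendent invariants. We show that the moduli space is a projective scheme, and we decide both conjectures.

We prove a closed wall-crossing formula between Pandharipande-Thomas and $\pi$-stable pair invariants, for every $X$, every curve class and all descendents. The two theories agree if and only if $c_3(T_X\otimes\omega_X)=0$, which confirms the first conjecture. The second conjecture predicts that the $\pi$-stable pair series are quasi-Jacobi forms. We disprove it on a threefold over $\BP^1\times\BP^1$, where the Eisenstein series of weight $3$ appears.
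\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Stable pairs on elliptic threefolds}
Let $X$ be a smooth complex projective threefold, given as a Weierstra{\ss} model $\pi:X\to B$ over a smooth projective surface. Let $B_0\subset X$ be the section and $N$ its normal bundle. We write $\f\in H^4(X)$ and $\pt\in H^6(X)$ for the classes of a fiber and of a point, and set
\[
W=B_0-\tfrac12\pi^*c_1(N),\qquad c=\int_Xc_3(T_X\otimes\omega_X)=-60\int_Bc_1(N)^2 .
\]
The last equality is \cite[Cor.~2.4]{OSc}.

By a \emph{pair} $(F,s)$ we mean a coherent sheaf $F$ of dimension at most $1$ with a section $s$. Its \emph{class} is $\alpha=([F],\chi(F))\in H_2(X,\BZ)\oplus\BZ$. The cokernel of $s$ is always denoted by $Q$. The pair is stable in the sense of Pandharipande and Thomas \cite{PT} if $F$ has no $0$-dimensional subsheaf and $Q$ has finite length. A family of pairs $\CO\to\mathbb F$ defines descendent classes on its base,
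\[
\ch_k(\gamma)=\int_X\mathrm{ch}_k(\mathbb F-\CO)\,\gamma,\qquad \gamma\in H^*(X,\BQ).
\]
Let $\mathbb D$ be the supercommutative algebra generated by the symbols $\ch_k(\gamma)$, linear in $\gamma$, with $\ch_0(\gamma)=-\int_X\gamma$ and $\ch_1(\gamma)=0$. For $D\in\mathbb D$ let $\langle D\rangle^{\PT}_\alpha$ be the integral of $D$ over the virtual class of the moduli space of stable pairs of class $\alpha$. For $\beta\in H_2(B,\BZ)$ we use the series of \cite{OSc}:
\begin{equation}\label{series}
\langle D\rangle^{\PT}_\beta=\sum_{\substack{\alpha=(\tilde\beta,n)\\ \pi_*\tilde\beta=\beta}}i^{2m}p^mq^{W\cdot\tilde\beta}\langle D\rangle^{\PT}_\alpha,
\qquad Z^{\PT}_\beta(D)=\frac{\langle D\rangle^{\PT}_\beta}{\langle1\rangle^{\PT}_{\beta=0}},
\end{equation}
where $m=n-\frac12c_1(X)\cdot\tilde\beta$ and $i=\sqrt{-1}$.

\subsection{$\pi$-stable pairs}
A \emph{fiber sheaf} is a coherent sheaf supported on finitely many fibers of $\pi$. Its Chern character is $r\f+n\pt$ with $n$ its Euler characteristic. We call $v=(r,n)$ its class and $n/r\in\BQ\cup\{\infty\}$ its slope.

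\begin{defn}[\cite{OSh,OSc}]
A pair is \emph{$\pi$-stable} if all non-zero fiber subsheaves of $F$ have slope $\le0$, and $Q$ is a fiber sheaf all of whose non-zero quotients have slope $>0$.
\end{defn}

Oberdieck and Schimpf \cite[Thm.~1.3]{OSc} proved that the $\pi$-stable pairs of class $\alpha$ form a proper algebraic space $P^\pi_\alpha$ with a perfect obstruction theory. This defines invariants $\langle D\rangle^{\piPT}_\alpha$, and series as in \eqref{series}. They then proposed two statements \cite[Sec.~1.4]{OSc}.
\begin{itemize}
\item \emph{Wall-crossing conjecture.} If $c=0$, then $\langle D\rangle^{\PT}_\alpha=\langle D\rangle^{\piPT}_\alpha$ for all $\alpha$ and $D$.
\item \emph{General quasi-Jacobi form conjecture.} For every $X$, the series $Z^{\piPT}_\beta(D)$ is $\Delta(q)^{c_1(N)\cdot\beta/2}$ times a sum of quasi-Jacobi forms divided by prescribed products of theta functions $\Theta(p^k,q)$.
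\end{itemize}
Here $\Delta=q\prod_n(1-q^n)^{24}$ and $\Theta$ is the odd Jacobi theta function. For $c\neq0$ the form of the wall-crossing was left open.

\subsection{Main results}
Our first result strengthens the existence theorem.

\begin{thm}\label{thm:proj}
The moduli space $P^\pi_\alpha$ is a projective scheme.
\end{thm}

To state the wall-crossing formula, let $v=(r,n)$. Let $\mathsf T^z_v:\mathbb D\to\mathbb D[z]$ be the algebra homomorphism with
\[
\mathsf T^z_v\,\ch_k(\gamma)=\ch_k(\gamma)+\frac{r\,z^{k-2}}{(k-2)!}\int_X\gamma\,\f+\frac{n\,z^{k-3}}{(k-3)!}\int_X\gamma\,\pt,
\]
where terms containing the factorial of a negative number are omitted. Define $\sR_v:\mathbb D\to\mathbb D$ by
\[
\sR_v(D)=\sum_{k\ge0}\bigl(r\,\ch_{k+1}(\f)-n\,\ch_k(\pt)\bigr)\cdot\frac{d^k}{dz^k}\mathsf T^z_v(D)\Big|_{z=0}.
\]
The maps $\mathsf T^z_v$ commute with each other and fix all $\ch_k(\f)$ and $\ch_k(\pt)$. Hence \emph{the operators $\sR_v$ commute}. Put $\sigma_a(n)=\sum_{k|n}k^a$ and $\sigma_a(v)=\sigma_a(\gcd(r,n))$.

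\begin{thm}\label{thm:wc}
For every $X$, every $\beta\in H_2(B,\BZ)$ and every $D\in\mathbb D$,
\[
\langle D\rangle^{\PT}_\beta=\Bigl\langle\exp\Bigl(c\sum_{\substack{v=(r,n)\\ r,n\ge1}}\sigma_{-2}(v)\,p^nq^r\,\sR_v\Bigr)D\Bigr\rangle^{\piPT}_\beta .
\]
\end{thm}

We prove this one class and one wall at a time, see Theorem~\ref{thm:onewall}. In particular we obtain the wall-crossing conjecture and its converse.

\begin{cor}\label{cor:equal}
We have $\langle D\rangle^{\PT}_\alpha=\langle D\rangle^{\piPT}_\alpha$ for all $\alpha$ and $D$ if and only if $c=0$.
\end{cor}

\begin{example}\label{ex:R}
For $\gamma\in H^4(X)$ we have
\[
\sR_v(1)=n,\qquad \sR_v\,\ch_2(\gamma)=n\,\ch_2(\gamma),\qquad \sR_v\,\ch_3(W)=n\,\ch_3(W)+r^2\ch_2(\f).
\]
For $D=1$ the two theories thus differ by $\prod_{\ell,m\ge1}(1-p^\ell q^m)^{-\ell c}$. This is the factor predicted for $\beta=0$ in \cite[Sec.~1.3]{OSc}.
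\end{example}

The general quasi-Jacobi form conjecture, on the other hand, is false. Let $E_4=1+240\sum_n\sigma_3(n)q^n$.

\begin{thm}\label{thm:counter}
Let $X$ be a smooth Weierstra{\ss} model over $\BP^1\times\BP^1$ with $N=\CO(-1,-1)$, and let $\beta$ be the class of a ruling. Each $q$-coefficient of $Z^{\piPT}_\beta(\ch_3(W))$ is a rational function of $p^{1/2}$, and with $p=e^x$ we have
\[
\Res_{x=0}Z^{\piPT}_\beta(\ch_3(W))=60\,i\,\frac{E_4(q)}{\Delta(q)^{1/2}}\sum_{n\ge1}\sigma_2(n)q^n .
\]
The series $Z^{\piPT}_\beta(\ch_3(W))$ does not lie in the field generated by the quasi-Jacobi forms, $\Delta^{1/2}$ and the functions $\Theta(p^k,q)$.
\end{thm}

So no change of the denominators repairs the conjecture. A different correction is suggested in Remark~\ref{rmk:corrected}. We do not prove it, and we do not prove the modularity and holomorphic anomaly conjectures which \cite{OSc} makes for $c=0$.

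\subsection{Relation to earlier work}
For Calabi-Yau threefolds and $D=1$, the wall-crossing was carried out with Hall algebras by Oberdieck and Shen \cite{OSh}, following Toda \cite{To}. Kuhn, Liu and Thimm \cite{KLT1,KLT2} prove wall-crossing formulas, including descendents, for equivariant $3$-Calabi-Yau categories. Anderson and Joyce \cite{AJ} and Karpov and Moreira \cite{KM} use wall-crossing for curve classes all of whose effective summands are $c_1(X)$-positive. Here $\omega_X$ need not be trivial and $c_1(X)\cdot\f=0$, so neither setting applies. Odd Eisenstein series were already found in \cite[Sec.~6]{OSc} in the equivariant theory of $\BC^2\times E$, and the conjecture was stated there for projective $X$ only.

The difficulty is that $\Ext^3(E,E)\ne0$ for every non-zero fiber sheaf $E$, so the natural obstruction theory on a master space is not perfect. We pass to pairs with a Higgs field. Their moduli spaces carry a cosection localized class, as in the work of Kiem and Li \cite{KL} and Chang and Li \cite{CL}; compare also Oh and Thomas \cite{OT}. These spaces are not compact. The main new steps, Proposition~\ref{prop:loc} and Lemma~\ref{lem:euler}, show that their ends do not contribute. The master space is that of Thaddeus \cite{Th}. The use of flags, weighted by the Euler class of the flag variety, is due to Mochizuki \cite{Mo}, see also \cite{NY,Jo}. Affine bundles are used to lift obstruction theories as in \cite{KLT1}. Theorem~\ref{thm:proj} extends the observation of \cite{PT} that stable pairs are a limiting case of Le Potier's pairs.

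\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:moduli} we connect the two moduli spaces by a family of stability conditions and prove Theorem~\ref{thm:proj}. Section~\ref{sec:higgs} constructs the class on the space of Higgs pairs, and Section~\ref{sec:wc} proves Theorem~\ref{thm:wc}. The counterexample is computed in Section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fiber sheaves}
The line bundle $K=\omega_X$ is pulled back from $B$, so $E\otimes K\cong E$ for every fiber sheaf $E$. Let $\CC_\theta$ be the abelian category of semistable fiber sheaves of slope $\theta$. Thus $\CC_\infty$ consists of the sheaves of finite length. We use two facts.
\begin{enumerate}
\item[(F1)] If all non-zero quotients of a fiber sheaf $E$ have positive slope, then $H^1(E)=0$.
\item[(F2)] For $\theta\in\BQ$ there is a Fourier-Mukai autoequivalence $\Phi$ of $D^b(X)$ relative to $B$ with $\Phi(\CC_\infty)=\CC_\theta$. It commutes with $\otimes K$ and sends the class of a point to the primitive class of slope $\theta$.
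\end{enumerate}
For (F1) we may assume that $E$ is stable. It then lives on one integral fiber $X_b$, and $H^1(E)^\vee=\Hom(E,\CO_{X_b})=0$. For (F2), the Poincar\'e transform is an autoequivalence which sends $\CC_\mu$ to $\CC_{-1/\mu}$ up to shift, see \cite{BM,BK} and \cite[Prop.~1]{OSh}. Twisting by $\CO(B_0)$ sends $\CC_\mu$ to $\CC_{\mu+1}$, and $\Phi$ is a composition of these functors, their inverses and shifts.

\subsection{Le Potier pairs}
For an ample $\BQ$-divisor $\omega$ let $w(F)=\chi(F)-\omega\cdot[F]$. A pair is \emph{$\omega$-semistable} if $w\le0$ on all subsheaves of $F$ and $w\ge0$ on all quotients of $Q$. It is \emph{$\omega$-stable} if these inequalities are strict for non-zero sheaves.

\begin{thm}[\cite{LeP,Si}, see also \cite{Wa}]\label{thm:LP}
The $\omega$-semistable pairs of class $\alpha$ form an algebraic stack of finite type with a projective good moduli space. If all of them are $\omega$-stable, the stack is a projective scheme.
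\end{thm}

Indeed, for $w(\alpha)<0$ our condition is Le Potier's semistability with parameter $-w(\alpha)$. For $w(\alpha)=0$ it says that $F$ is a semistable sheaf and $s$ is arbitrary. The stack is then affine over the stack of semistable sheaves and has the same good moduli space. For $w(\alpha)>0$ it is empty.

\subsection{Equivariant homology}
We use equivariant Borel-Moore homology with rational coefficients. Let $S$ and $T$ be two copies of $\mathbb G_m$, with equivariant parameters $\hbar$ and $z$. Their standard characters are written $e^\hbar$ and $e^z$.

An $S$-equivariant class is divisible by $\hbar$ if its non-equivariant limit vanishes. If $Y^S$ is proper, localization defines an integral $\int_Y$ with values in $\BQ[\hbar^{\pm1}]$. The integral lies in $\BQ[\hbar]$ if the class vanishes on the complement of a proper invariant subscheme, since the class is then pushed forward from that subscheme.

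Let $\Gamma\times T$ act on $Y$, with $\Gamma$ connected reductive. Pushforward from $Y^T$ becomes bijective once we invert the homogeneous polynomials in $H^*(B\Gamma)[z]$ which are monic in $z$, compare \cite{EG}. We write $\loc$ for its inverse and expand in powers of $z^{-1}$. The coefficient of $z^{-1}$ is denoted by $\Res_z$. For a smooth equivariant map $f$, the self-intersection formula gives
\begin{equation}\label{locsmooth}
\loc(f^*\xi)=(f^T)^*\loc(\xi)\big/e(T_f^{\mov}).
\end{equation}

\section{Moduli spaces}\label{sec:moduli}

\subsection{Stability}
Let $0<\theta<\infty$. A pair is \emph{$\theta$-semistable} if all non-zero fiber subsheaves of $F$ have slope $\le\theta$, and $Q$ is a fiber sheaf all of whose non-zero quotients have slope $\ge\theta$.

Let $L$ be the pullback of an ample divisor on $B$, and let $H=B_0+kL$ be ample. Then $H\cdot\f=1$. Given $\alpha=(\tilde\beta,n)$, choose $\kappa\ge0$ such that $\chi(\CO_Z)\ge-\kappa$ for all subschemes $Z$ of dimension at most $1$ with $H\cdot[Z]\le H\cdot\tilde\beta$. This is possible because the genus of a curve is bounded in terms of its degree.

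\begin{lemma}\label{lem:adiabatic}
Let $t>\max(0,n+\kappa)$. A pair of class $\alpha$ is $\theta$-semistable if and only if it is $(\theta H+tL)$-semistable.
\end{lemma}

\begin{proof}
Under either condition all quotients of $Q$ have $\chi\ge0$. A quotient of $F$ is an extension of a quotient of $Q$ by some $\CO_Z$, so it has $\chi\ge-\kappa$. It follows that
\begin{equation}\label{bound}
\chi(F')\le n+\kappa\ \text{ for all }F'\subset F,\qquad\text{and also}\qquad\chi(Q)\le n+\kappa .
\end{equation}
If one of these sheaves is not a fiber sheaf, its $L$-degree is at least $1$, so it has $w<0$. Thus the condition $w\le0$ only concerns fiber subsheaves, and $w(Q)\ge0$ forces $Q$ to be a fiber sheaf. Finally, a fiber sheaf of class $(r',n')$ has $w=n'-\theta r'$.
\end{proof}

By \eqref{bound} the stability condition can change only at the finitely many \emph{walls} $\theta=a/r$ with $1\le r\le H\cdot\tilde\beta$ and $1\le a\le n+\kappa$. Away from the walls every semistable pair is stable, and Theorem~\ref{thm:LP} gives a projective scheme $P^\theta_\alpha$. We write $P^{\theta\pm}_\alpha$ for the spaces immediately above and below $\theta$. Among the $\theta$-semistable pairs they are characterized by
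\begin{equation}\label{pm}
P^{\theta+}_\alpha:\ Q\text{ has no non-zero quotient in }\CC_\theta,\qquad
P^{\theta-}_\alpha:\ F\text{ has no non-zero subsheaf in }\CC_\theta .
\end{equation}
The bounds \eqref{bound} also hold for Pandharipande-Thomas pairs. Hence $P^\theta_\alpha$ is their moduli space for $\theta\gg0$.

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Choose a rational $\theta>0$ with $\theta\,H\cdot\tilde\beta<1$. No fiber sheaf which is a subquotient of $F$ has slope in $(0,\theta]$. So $\pi$-stability is the same as $\theta$-semistability, and $P^\pi_\alpha=P^{0+}_\alpha$.
\end{proof}

\subsection{Obstruction theory}
We need the obstruction theory also on the walls. For a pair let $I=[\CO_X\to F]$, placed in degrees $0$ and $1$.

\begin{prop}\label{prop:def}
\begin{enumerate}
\item[(a)] For any line bundle $M$ we have $\Ext^{<0}(I,I\otimes M)=0$ and $\Hom(I,I\otimes M)_0=\Hom(Q,F\otimes M)$. The same holds in flat families.
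\item[(b)] If $H^1(Q\otimes K)=0$, the map from the stack of pairs to the stack of complexes with trivialized determinant is \'etale at $(F,s)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $\Ext^{\le1}(F,M)=0$, we have $\Ext^{<0}(I,M)=0$ and $\Hom(I,M)=H^0(M)$. The triangle $F\otimes M[-1]\to I\otimes M\to M$ gives the vanishing and an exact sequence
\[
0\to\Hom(Q,F\otimes M)\to\Hom(I,I\otimes M)\to H^0(M).
\]
The last map is the trace, as one sees away from the support of $F$.

(b) The same argument shows that isomorphisms of families of pairs are the isomorphisms of complexes which respect the determinants. Let $R'\to R$ be a small extension of Artinian rings with kernel $\BC$. Let $(F_R,s_R)$ deform $(F,s)$, and let $I_{R'}$ lift $I_R$ together with the trivialization of its determinant. We must lift the map $I_R\to\CO$. The obstruction $o$ lies in the middle term of
\[
0\to H^1(\CO_X)\to\Ext^1(I,\CO_X)\to\Ext^2(F,\CO_X).
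\]
Let $j\in\Ext^2(F,\CO_X)$ be its image. As $F_R$ is the cone of $I_R\to\CO$, the obstruction to lifting $F_R$ is $\pm s\circ j$.

Complete at the generic point of a curve in the support of $F$, so that the local ring is $k[[x_1,x_2]]$. Then $F_R$ is a free $k\otimes R$-module with two commuting operators. Lift them arbitrarily to operators $B_1,B_2$ over $R'$. By the Koszul resolution, $j$ is a $k$-linear form on $F$. Moreover $\Ext^2(F,F)$ is $\End_k(F)$ modulo commutators with $x_1$ and $x_2$, and the obstruction is the class of $[B_1,B_2]$. Therefore
\[
\pm j(x_1^ax_2^b\,s)=\tr\bigl(B_1^aB_2^b[B_1,B_2]\bigr)=\frac{\tr[B_1^{a+1},B_2^{b+1}]}{(a+1)(b+1)}=0 .
\]
The middle equality holds because $[B_1,B_2]$ has entries in a square-zero ideal. The sheaf $\mathcal Ext^2(\im s,\CO_X)$ is pure, so $j$ maps to zero in $\Ext^2(\im s,\CO_X)$. Hence $j$ comes from $\Ext^2(Q,\CO_X)=H^1(Q\otimes K)^\vee=0$.

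So $o\in H^1(\CO_X)$. On the complement $X^\circ$ of the support of $F$, the trivialization of the determinant provides a lift. Since $H^1(\CO_X)$ injects into $H^1(\CO_{X^\circ})$, we get $o=0$. The lifts form a torsor under $\BC$, and exactly one of them induces the given trivialization. Its cone is a flat deformation of $F$.
\end{proof}

By (F1), part (b) applies to all $\theta$-semistable pairs. The Atiyah class therefore gives an obstruction theory $\BT^\vee\to\BL$ on their stack \cite{HT,STV}, with
\[
\BT=\RHom(I,I)_0[1].
\]
Here and below $\RHom$ includes the pushforward along $X$. By part (a) and Serre duality, $\BT$ has amplitude $[-1,2]$, and the fibers of $h^2(\BT)$ are dual to $\Hom(Q,F\otimes K)$. The image of a map $Q\to F\otimes K$ lies in $\CC_\theta$. So the obstruction theory is perfect on $P^{\theta\pm}_\alpha$, and we obtain invariants $\langle D\rangle^{\theta\pm}_\alpha$.

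\section{Higgs pairs}\label{sec:higgs}

\subsection{Set-up}
In this section and the next we fix a rational $\theta>0$ and a class $\alpha$. Let $\FM_\alpha$ be the stack of $\theta$-semistable pairs and $\overline M$ its good moduli space. Let $\FQ_v$ be the stack of objects $E\in\CC_\theta$ of class $v$, with the obstruction theory $\RHom(E,E)[1]$.

We also allow $\theta=\infty$ and $\alpha=(0,n)$. In that case $\FM_\alpha$ is the stack of all pairs with $F$ of length $n$, and $\overline M=\mathrm{Sym}^nX$. By \eqref{pm} we have $P^{\infty+}_\alpha=\Hilb^n(X)$, while $P^{\infty-}_\alpha$ is empty for $n>0$. This case will determine the constants in the wall-crossing formula.

Choose a vector bundle $\CV$ such that $F\otimes\CV$ is globally generated and has no $H^1$, for all $F$ occurring in $\FM_\alpha$ or in $\CC_\theta$. The functor $V(F)=H^0(F\otimes\CV)$ is exact and faithful on these sheaves and their summands. Let $d$ and $d_v$ be its ranks on $\FM_\alpha$ and $\FQ_v$, and let $G=\mathrm{GL}_d$. The frame bundle $\CR$ of $V$ has trivial stabilizers and is cohomologically affine over $\overline M$. So it is a scheme affine over $\overline M$, and $\FM_\alpha=[\CR/G]$. By Proposition~\ref{prop:def}(a) the scheme
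\[
\CH=\CH_\alpha=\operatorname{Spec}_{\CR}\operatorname{Sym}h^2(\BT)
\]
parametrizes framed \emph{Higgs pairs} $(F,s,\phi)$, where $\phi:F\to F\otimes K$ satisfies $\phi(s)=0$. We let $S$ scale $\phi$ with weight $2$. In the same way $\FQ_v$ gives a scheme $\CH_v$ of framed Higgs sheaves $(E,\phi)$.

We may view $(F,\phi)$ as a sheaf on the total space of $K$. Its support is called the \emph{spectrum}. Since $\im\phi$ is a fiber sheaf, the part of the spectrum outside the zero section lies in finitely many constant sections of $K$ over fibers of $\pi$.

\subsection{Charts}
By Jouanolou's trick there is an affine-space bundle $\widetilde M\to\overline M$ with affine total space. Pulling back along it does not change homology, up to a shift. For the rest of this section we pull back all spaces without changing the notation. So $\CR$ is affine, and equivariant vector bundles on $\CR$ are projective objects. The relative tangent bundle of $\widetilde M\to\overline M$ splits off from the tangent complex, and we add it to $\BT$ as a direct summand.

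\begin{lemma}\label{lem:chart}
There are a smooth affine $G$-variety $A$, an equivariant map of vector bundles $\partial:\sE_1\to\sE_2$ on $A$, and an invariant section $\sigma$ of $\sE_1$, such that $\partial\sigma=0$, the zero scheme of $\sigma$ is $\CR$, and the obstruction theory is represented by
\[
[\Fg\to T_A\to\sE_1\to\sE_2]\big|_{\CR}.
\]
\end{lemma}

\begin{proof}
Embed $\CR$ in a representation $A$, with ideal $\CI$. By projectivity the map $\BL_{[A/G]}|_{\CR}\to\BL$ lifts uniquely to $\BT^\vee$. The cone of the lift has amplitude $[-2,-1]$, and its $h^{-1}$ surjects onto $\CI/\CI^2$. Write the cone as $[\sE_2^\vee\to\sE_1^\vee]$, where $\sE_1$ is given by a representation and $\sE_2$ is a summand of such a bundle. Replace $A$ by its product with the corresponding variety of idempotents. This adds the tangent bundle of that variety to $\sE_1$, and now both bundles extend to $A$.

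Lift the surjection $\sE_1^\vee\to\CI/\CI^2$ to $\sigma:\sE_1^\vee\to\CI$. After inverting an invariant function, $\sigma$ is surjective. Extend $\partial$ to $A$. Then $\sigma\partial^\vee$ takes values in $\CI^2$, so it equals $\sigma\eta$ for some $\eta:\sE_2^\vee\to\CI\,\sE_1^\vee$. Replace $\partial^\vee$ by $\partial^\vee-\eta$.
\end{proof}

We call such data a \emph{chart}. The same proof gives charts for $\FQ_v$.

\subsection{The equivariant class}
Let $x$ be a section of a vector bundle $\sE$, and let $y$ be a section of $\sE^\vee$ with $y(x)=0$. A Hermitian metric turns $y$ into a section $y^\dagger$ of $\sE$ orthogonal to $x$. So $x+y^\dagger$ vanishes exactly where $x=y=0$. Let $e(\sE,x,y)$ be the Euler class of $\sE$, localized to this locus by $x+y^\dagger$. It does not depend on the metric. This is a topological form of cosection localization \cite{KL}.

Let $\CA$ be the total space of $\sE_2^\vee$ over $A$, with tautological section $\xi$ of $S$-weight $2$. Then $\CH\subset\CA$ is cut out by $\sigma$ and $\xi\partial$. Let $u:\cD\to\mathbb A^1$ be the deformation of $\CA$ to the normal cone $\mathsf C=C_{\CH/\CA}$, and give $u$ the $S$-weight $1$. On $\cD$ we have the equivariant sections $\sigma/u$ of $\sE_1e^{-\hbar}$ and $\xi\partial/u$ of its dual. Their common zero locus is $\CH\times\mathbb A^1$. Define
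\[
\Xi=\Xi_\alpha=(-1)^{\rk\sE_2}\,e\bigl(\sE_1e^{-\hbar},\sigma/u,\xi\partial/u\bigr)\cap[\mathsf C]\ \in H^{G\times S}_*(\CH).
\]
On the stack of Higgs pairs it has the expected dimension. Likewise we get $\Xi_v$ on $\CH_v$, of stack dimension $-\chi(E,E)=0$. We fix a chart for each stack, and need independence of the chart only at $\hbar=0$.

\begin{lemma}\label{lem:limit}
The non-equivariant limit of $\Xi$ depends only on the obstruction theory, and it is multiplicative for products. On $P^{\theta\pm}_\alpha$ it is the virtual class.
\end{lemma}

\begin{proof}
After forgetting $S$ we may move from $u=0$ to $u=1$, and then deform $A$ to the cone $C=C_{\CR/A}\subset\sE_1|_{\CR}$. If $x$ is the tautological section on $C$, the limit is therefore
\[
(-1)^{\rk\sE_2}\,e(\sE_1,x,\xi\partial)\cap[C\times_{\CR}\sE_2^\vee].
\]
This expression is multiplicative and commutes with pullback to a further affine bundle. Replacing $A$ by a product $A\times A'$ adds $T_{A'}$ to both $C$ and $\sE_1$, and does not change the class. Neither does adding the identity map of a bundle $P$ to $\sE_1\to\sE_2$, because $\xi\mapsto\xi^\dagger$ has degree $(-1)^{\rk P}$. So in comparing two charts we may assume that they have the same $A$. The two complexes $[\sE_2^\vee\to\sE_1^\vee]$ of projectives are then quasi-isomorphic over $\CI/\CI^2[1]$, and become isomorphic after adding identity maps.

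Where $h^2(\BT)=0$ the map $\partial$ is surjective. Splitting off $\sE_2$ leaves the intersection of $C\subset\ker\partial$ with the zero section, which is the class of Behrend and Fantechi \cite{BF}.
\end{proof}

\subsection{Localization}\label{subsec:loc}
Let $T\subset G$ act with weights $0$ and $1$ on $\BC^d=\BC^{d-d_v}\oplus\BC^{d_v}$, and let $G'$ be its centralizer, with Lie algebra $\Fg'$. Then
\[
\CH^T=\CH_{\alpha-v}\times\CH_v
\]
parametrizes the direct sums $(F',s,\phi)\oplus(E,\phi)$. Here $I=I'\oplus E[-1]$. The Atiyah class is additive, so the fixed part of the obstruction theory is the product obstruction theory. By Serre duality the moving part has class
\begin{equation}\label{mov}
\BT^{\mov}=\RHom(I',E)\,e^z-\bigl(\RHom(I',E\otimes K)\,e^z\bigr)^\vee .
\end{equation}
The fixed part of our chart is a chart for $\FM_{\alpha-v}\times\FQ_v$. Denote its deformation space, cone and class by $\cD^{\fix}$, $\mathsf C^{\fix}$ and $\Xi^{\fix}$. By Lemma~\ref{lem:limit},
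\begin{equation}\label{product}
\Xi^{\fix}\equiv\Xi_{\alpha-v}\times\Xi_v\pmod\hbar .
\end{equation}

The virtual localization formula holds for $\Xi$ modulo $\hbar$. This is not enough, since our integrals have poles at $\hbar=0$, so we control the support of the error. Let $U\subset\CH^T$ be the open set where the spectrum of $E$ meets neither the zero section nor the spectrum of $F'$. Let $Z=\CH^T\setminus U$.

\begin{prop}\label{prop:loc}
There is a $G'\times S$-equivariant class $\zeta$, with coefficients in $\BQ((z^{-1}))$ and pushed forward from $Z$, such that
\[
e(\Fg/\Fg')\,\loc(\Xi)=\frac{\Xi^{\fix}}{e(\BT^{\mov}e^{-\hbar})}+\hbar\,\zeta .
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} A splitting of a sheaf into summands with disjoint supports extends uniquely to all infinitesimal deformations. The condition $\phi(s)=0$ keeps $s$ away from a summand on which $\phi$ is invertible. Hence $G\times_{G'}\CH^T\to\CH$ is \'etale along $U$. At a point of $U$ we can therefore choose $T$-equivariant formal coordinates in which
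\[
\CA=\CA^T\times\Fg/\Fg'\times\BC^k,\qquad\CH=\CH^T\times\Fg/\Fg'\times\{0\}.
\]
In these coordinates $\cD=\cD^{\fix}\times\Fg/\Fg'\times\BC^k$, where the coordinates on $\BC^k$ have been divided by $u$.

Let $\cD^\circ=\cD\setminus\mathsf C|_Z$. It follows that the $T$-fixed locus of $\cD^\circ$ is $\cD^{\fix}\cap\cD^\circ$ and is regularly embedded. For $u\ne0$ this is clear, since $\CA$ is smooth. The normal bundle is the subsheaf of $T_\CA^{\mov}$ generated by $\Fg/\Fg'$ and $u\,T_\CA^{\mov}$. Its class is the restriction of
\[
\CN=\Fg/\Fg'+\bigl(T_\CA^{\mov}-\Fg/\Fg'\bigr)e^{-\hbar},
\]
which is defined on all of $\cD^{\fix}$.

\textbf{Step 2.} By the self-intersection formula, the localized class $[\cD]-[\cD^{\fix}]/e(\CN)$ vanishes on $\cD^\circ$. So it is the pushforward of a class $\zeta_0$ on $\mathsf C|_Z$. Intersect with the divisor $u=0$, whose class is $\hbar$. We obtain
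\[
[\mathsf C]=[\mathsf C^{\fix}]/e(\CN)+\hbar\,\zeta_0 .
\]
Now cap with the signed Euler class in the definition of $\Xi$. The last term becomes $\hbar$ times a class on $Z$. On $\mathsf C^{\fix}$ both sections lie in the fixed parts of their bundles, so the first term becomes
\[
\Xi^{\fix}\cdot(-1)^{\rk\sE_2^{\mov}}\,e(\sE_1^{\mov}e^{-\hbar})\big/e(\CN).
\]
We have $T_\CA=T_A+\sE_2^\vee e^{2\hbar}$, and the sign turns $e((\sE_2^{\mov})^\vee e^{\hbar})$ into $e(\sE_2^{\mov}e^{-\hbar})$. Since $\BT=T_A-\Fg-\sE_1+\sE_2$, the factor after $\Xi^{\fix}$ is the inverse of $e(\Fg/\Fg')\,e(\BT^{\mov}e^{-\hbar})$.
\end{proof}

From now on all classes are descended along $\widetilde M\to\overline M$ to the original spaces.

\section{Wall-crossing}\label{sec:wc}

\subsection{Flags}
Put $a_j=\epsilon^j$ for $1\le j\le d$, and let $a_J$ be the average of the $a_j$ over a non-empty subset $J$. We take a rational $\epsilon>0$ so small that the $a_J$ are pairwise distinct, and that for $J'\subsetneq J$ we have $a_{J'}>a_J$ if and only if $\min J\in J'$.

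Let $\alpha'$ be $\alpha$ minus the class of an object of $\CC_\theta$. Let $\Lambda\subset\{1,\dots,d\}$ have as many elements as the rank of $V$ on $\FM_{\alpha'}$. The set $\Lambda$ determines $\alpha'$. Consider Higgs pairs of class $\alpha'$ with a complete flag in $V(F)$, whose steps are labelled in increasing order by $\Lambda$. A \emph{test subsheaf} is a non-zero $\phi$-invariant $E\subset F$ with $E\in\CC_\theta$. A \emph{test quotient} is a non-zero quotient $E\in\CC_\theta$ of $Q$ to which $\phi$ descends. In both cases let $J(E)\subset\Lambda$ be the set of steps at which the induced flag on $V(E)$ jumps. For $t\in\BQ$, the flagged Higgs pair is \emph{$t$-semistable} if
\[
a_{J(E)}\le t\ \text{ for all test subsheaves},\qquad a_{J(E)}\ge t\ \text{ for all test quotients}.
\]

This is GIT semistability on $\CH_{\alpha'}\times\Fl$, relative to the good moduli space of $\FM_{\alpha'}$, for the linearization $\bigotimes_j(\mathrm{gr}_jV)^{t-a_j}$. Indeed, a one-parameter subgroup with a limit in $\CH_{\alpha'}$ gives a filtration $F^{\ge k}$ in which $F^{\ge k}$ is zero or a test subsheaf for $k>0$, and $F/F^{\ge k}$ is zero or a test quotient for $k\le0$. All such filtrations occur, and the Hilbert-Mumford weight is the sum of the corresponding numbers $\pm|J(E)|(t-a_{J(E)})$.

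If $t\ne a_J$ for all $J\subset\Lambda$, semistable objects are stable and have no non-trivial automorphisms. They form a scheme $Y^t_\Lambda$, projective over the good quotient of $\CH_{\alpha'}$. If $\phi\ne0$, then $F/\ker\phi$ is a test quotient and $\im\phi\otimes K^{-1}$ is a test subsheaf. Hence
\begin{equation}\label{ends}
Y^t_\Lambda\text{ is the flag bundle of $V$ over }P^{\theta\pm}_{\alpha'}\quad\text{for }\pm t\gg0 .
\end{equation}

A Higgs sheaf $(E,\phi)$ of class $v$ with a flag labelled by $J$ is stable if $a_{J(E')}<a_J$ for all proper test subsheaves $E'$. This says that no such $V(E')$ contains the first line of the flag. So the GIT quotient $Y_v$ does not depend on $J$. We normalize its universal sheaf by trivializing the first line.

On each of these spaces we pull back the class $\Xi$, and we write $\se=e(T_{\Fl})$. The class $\se\cap\Xi_v$ on $Y_v$ has complex dimension $1$.

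\subsection{The Euler class of the flag variety}
Let $Y^{\nil}$ be the locus where $\phi$ is nilpotent, in any of the above spaces $Y$. The filtration by the kernels of the powers of $\phi$ degenerates a nilpotent Higgs field to zero. So $Y^{\nil}$ lies over the projective locus $\phi=0$ of the good quotient, and is proper. It contains $Y^S$.

Fix a Hermitian metric on $K$ pulled back from $B$. The norm takes finitely many values on each spectrum.

\begin{lemma}\label{lem:euler}
\begin{enumerate}
\item[(a)] On $Y^t_\Lambda$, the $S$-equivariant class $\se$ vanishes on the complement of the nilpotent locus.
\item[(b)] On $Y_v$, it vanishes on the open set where the norm is not constant on the spectrum.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\rho>0$ is not a value of the norm on the spectrum. Let $P_\rho$ be the projector onto the summand of the sheaf on which the norm exceeds $\rho$. It commutes with $\phi$, kills $s$, varies continuously, and is invariant under the circle $S^1\subset S$.

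The open set in (a) is covered by the open sets on which some $P_\rho$ is defined and non-zero. Glue these projectors with an $S^1$-invariant partition of unity. At each point we get a convex combination of nested non-zero projectors, hence a non-zero infinitesimal automorphism of $(F,s,\phi)$. By stability it does not preserve the flag. So it defines a nowhere vanishing $S^1$-invariant section of $T_{\Fl}$.

For (b) use the projectors $P_\rho\ne0,1$. Their convex combinations are not scalar, so again they do not preserve the flag.
\end{proof}

By (a), integrals against $\se\cap\Xi$ over $Y^t_\Lambda$ are polynomial in $\hbar$. We may therefore define
\[
\mathsf I^t_\Lambda(D)=\Bigl(\int_{Y^t_\Lambda}D\,\se\cap\Xi\Bigr)\Big|_{\hbar=0}.
\]
By \eqref{ends} and Lemma~\ref{lem:limit}, this equals $|\Lambda|!\,\langle D\rangle^{\theta\pm}_{\alpha'}$ for $\pm t\gg0$.

\subsection{A simple wall}
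The space $Y^t_\Lambda$ changes only at values $t=a_J$ with $J\subset\Lambda$ and $|J|=d_v$ for some $v=(r,n)$.

\begin{prop}\label{prop:simple}
There are constants $b_v\in\BQ$, independent of $\Lambda$, $J$ and $D$, such that at $t=a_J$
\[
\mathsf I^{t+}_\Lambda(D)-\mathsf I^{t-}_\Lambda(D)=(-1)^nb_v\,\mathsf I^t_{\Lambda\setminus J}(\sR_vD).
\]
\end{prop}

\begin{proof}
We use the notation of Section~\ref{sec:higgs} for the class $\alpha'$.

\textbf{Step 1. (The master space)}
The averages are pairwise distinct. So a strictly semistable object has exactly two Jordan-H\"older factors, and these define a point of
\[
Y=Y^t_{\Lambda\setminus J}\times Y_v .
\]
The stabilizer of their direct sum acts with weight one on the line $\CL=\mathrm{gr}_{\min J}V$. Following \cite{Th}, consider $\CH\times\BP_{\Fl}(\CO\oplus\CL e^{-z})$, and perturb the linearization at $t$ by a small multiple of $\CO(2)\otimes\CL$. The group $G$ acts freely on the semistable locus $\mathcal U$. The torus $T$ acts on $\BM=\mathcal U/G$. Its fixed locus consists of $Y$ and of the divisors $Y^{t\pm}_\Lambda$, which have normal weights $\mp1$. On $Y$ the universal sheaf is $F'\oplus Ee^z$.

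Lift the action of $T$ to $\mathcal U$ by means of the subgroup $T\subset G$ of Section~\ref{subsec:loc}. Then $Y$ is the quotient by $G'$ of an open and closed part of $\mathcal U^T$. Apply \eqref{locsmooth} to $\mathcal U/G'\to\BM$ and to $\mathcal U\to\CH$. This shows that the localization along $Y$ of the pullback of $\Xi$ to $\BM$ is $e(\Fg/\Fg')\loc(\Xi)/e(T_{\Fl}^{\mov})$.

The space $\BM$ is proper over $\CH/\!\!/G$, on which $T$ acts trivially. So pushforwards to $\CH/\!\!/G$ have no residue in $z$. For any tautological class $\gamma$ we get
\begin{equation}\label{master}
\int_{Y^{t+}_\Lambda}\gamma\cap\Xi-\int_{Y^{t-}_\Lambda}\gamma\cap\Xi=\Res_z\int_Y\gamma\,\frac{e(\Fg/\Fg')}{e(T_{\Fl}^{\mov})}\cap\loc(\Xi).
\end{equation}
Take $\gamma=D\,\se$. On $Y$ we have $\se=e(T_{\Fl}^{\mov})\,\se_Y$, where $\se_Y$ is the product of the classes $\se$ of the two factors. The complex $\RHom(I',E\otimes K)$ has rank $n$. So \eqref{mov} gives
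\[
\frac1{e(\BT^{\mov}e^{-\hbar})}=(-1)^ne(\CG e^z),\qquad\CG=\RHom\bigl(I',E\otimes(Ke^\hbar-e^{-\hbar})\bigr).
\]
The class $\CG$ has rank zero. Put
\[
\psi=e(\CG e^z)-1=\exp\Bigl(\sum_{k\ge0}(-1)^kk!\,\mathrm{ch}_{k+1}(\CG)\,z^{-k-1}\Bigr)-1 .
\]
Since $D$ is polynomial in $z$, Proposition~\ref{prop:loc} turns the right side of \eqref{master} into
\begin{equation}\label{twoterms}
(-1)^n\Res_z\int_YD\,\psi\,\se_Y\cap\Xi^{\fix}\ +\ \hbar\,\Res_z\int_YD\,\se_Y\cap\zeta .
\end{equation}

\textbf{Step 2. (The ends do not contribute)}
We write $U$ and $Z$ also for their preimages in $Y$. Let $O\subset Y$ be the open set where $\phi$ is not nilpotent on $F'$, or the norm is not constant on the spectrum of $E$. If two classes vanish on two open sets, their product vanishes on the union. So $\se_Y$ vanishes on $O$, by Lemma~\ref{lem:euler}. At a point outside $O$, the spectrum of $F'$ lies in the zero section and the spectrum of $E$ has constant norm. Hence
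\[
Y\setminus Y^{\nil}\subset O\cup U .
\]
In particular $\se_Y$ vanishes on $Z\setminus Y^{\nil}$. The second integral in \eqref{twoterms} is therefore polynomial in $\hbar$, and the second term vanishes at $\hbar=0$.

On $U$ the Higgs field is an equivariant isomorphism $E\to E\otimes Ke^{2\hbar}$. So $\psi$ vanishes on $U$, and $\psi\,\se_Y$ vanishes on $Y\setminus Y^{\nil}$. The integral of $D\,\psi\,\se_Y$ against any equivariant class is thus polynomial in $\hbar$. By \eqref{product} we may replace $\Xi^{\fix}$ by $\Xi_{\alpha'-v}\times\Xi_v$ without changing the value at $\hbar=0$.

\textbf{Step 3. (Evaluation)}
The integral now splits into integrals over the two factors. Those over $Y^t_{\Lambda\setminus J}$ are polynomial in $\hbar$. The integral of a class in $H^j_S(Y_v)$ against $\se\cap\Xi_v$ is a rational multiple of $\hbar^{j/2-1}$, and is zero for odd $j$. Decompose
\[
\mathrm{ch}\bigl(E\otimes(Ke^\hbar-e^{-\hbar})\bigr)=\sum_jy_j,\qquad y_j\in H^j_S(Y_v)\otimes H^*(X).
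\]
We claim that
\begin{equation}\label{eta}
y_0=y_1=0,\qquad y_2=\eta\otimes(r\f+n\pt)\quad\text{for some }\eta\in H^2_S(Y_v).
\end{equation}
By (F2) we have $E=\Phi(E_0)$ for a family $E_0$ of sheaves of finite length. The functor $\Phi$ commutes with $\otimes K$, and on Chern characters it acts through the factor $H^*(X)$. So it suffices to prove \eqref{eta} for $E_0$. The support of $E_0$ is finite over $Y_v$, so the cohomology of $Y_v\times X$ with this support vanishes in degrees below $6$. Hence $\mathrm{ch}(E_0)$ starts in degree $6$, and $\sum_jy_j$ starts in degree $8$. As $X$ has real dimension $6$, the claim follows. Define
\[
b_v=\int_{Y_v}\eta\,\se\cap\Xi_v\in\BQ .
\]

By \eqref{eta} and Grothendieck-Riemann-Roch, all K\"unneth components of $\psi$ have degree at least $2$ along $Y_v$. Only the component of $D\psi$ of degree exactly $2$ survives at $\hbar=0$. The degree $0$ component of $D$ is $\mathsf T^z_v(D)$. The degree $2$ component of $\mathrm{ch}_{k+1}(\CG)$ is
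\[
\eta\cdot\Bigl[\int_X\mathrm{ch}(I')^\vee(r\f+n\pt)\Bigr]_k=(-1)^k\eta\,\bigl(r\,\ch_{k+1}(\f)-n\,\ch_k(\pt)\bigr).
\]
The Todd class does not appear, because $c_1(X)\cdot\f=0$. So the degree $2$ component of $\Res_z(D\psi)$ is $\eta\cdot\sR_v(D)$, and the proposition follows.
\end{proof}

\subsection{Summing over the walls}

\begin{thm}\label{thm:onewall}
For every rational $\theta>0$, every $\alpha$ and every $D$,
\[
\langle D\rangle^{\theta+}_\alpha=\sum_{k\ge0}\frac1{k!}\sum_{v_1,\dots,v_k}\ \prod_{j=1}^k\bigl((-1)^{n_j}c\,\sigma_{-2}(v_j)\bigr)\,\bigl\langle\sR_{v_1}\cdots\sR_{v_k}D\bigr\rangle^{\theta-}_{\alpha-v_1-\dots-v_k},
\]
where the $v_j=(r_j,n_j)$ run over the pairs of positive integers with $n_j/r_j=\theta$.
\end{thm}

\begin{proof}
Decrease $t$ from $+\infty$ to $-\infty$ and apply Proposition~\ref{prop:simple} repeatedly. We get one term for each sequence of disjoint subsets $J_1,\dots,J_k\subset\{1,\dots,d\}$ with $a_{J_1}>\dots>a_{J_k}$. Every unordered collection of disjoint subsets occurs exactly once. The operators $\sR_v$ commute, so we may sum over all orderings and divide by $k!$. The number of sequences with sizes $d_{v_1},\dots,d_{v_k}$ is $d!/(d_0!\prod_jd_{v_j}!)$, where $d_0=d-\sum_jd_{v_j}$. Dividing by $d!$ gives the stated formula, with
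\[
\bar b_v=b_v/d_v!\qquad\text{in place of}\qquad c\,\sigma_{-2}(v).
\]

It remains to compute $\bar b_v$. Let $m=\gcd(r,n)$. The equivalence $\Phi$ identifies $\FQ_v$ with the stack of sheaves of length $m$. It respects the obstruction theories, since it induces an isomorphism of the derived moduli stacks. We have $V(\Phi(E_0))=H^0(E_0\otimes\CV')$ for the vector bundle $\CV'$ with fibers $V(\Phi(\CO_x))$. So, if we use the same chart, $Y_v$, $\Xi_v$ and $\eta$ agree with those of the case $\theta=\infty$ for the bundle $\CV'$. In particular $\bar b_v$ is the constant $\bar b_{(0,m)}$ of that case.

For $\theta=\infty$ and $D=1$ we have $\sR_{(0,m)}(1)=m$, and the formula just obtained reads
\[
\sum_{m\ge0}\deg[\Hilb^m(X)]^{\vir}(-y)^m=\exp\Bigl(\sum_{m\ge1}m\,\bar b_{(0,m)}\,y^m\Bigr).
\]
By the theorem of Li \cite{Li} and Levine-Pandharipande \cite{LP}, the left side is $\prod_{k\ge1}(1-y^k)^{-kc}$. Taking logarithms gives $\bar b_{(0,m)}=c\,\sigma_2(m)/m^2=c\,\sigma_{-2}(m)$.
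\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wc} and Corollary~\ref{cor:equal}]
Adding $v=(r,n)$ to $\alpha$ multiplies the monomial in \eqref{series} by $(-p)^nq^r$. So crossing $\theta$ acts on the series by the exponential of $c\sum_{n/r=\theta}\sigma_{-2}(v)p^nq^r\sR_v$. These operators commute. Each coefficient involves only finitely many walls between $\theta=0+$ and $\theta\gg0$, and the theorem follows.

If $c=0$, only $k=0$ contributes in Theorem~\ref{thm:onewall}. Conversely, for $\alpha=(\f,1)$ we find $\langle1\rangle^{\PT}_\alpha-\langle1\rangle^{\piPT}_\alpha=-c$.
\end{proof}

\section{Example: a pencil of rational elliptic surfaces}\label{sec:example}

Write $c_1=c_1(X)$, which is pulled back from $B$. Let $\beta$ be an irreducible class on $B$, that is, an effective class which is not a sum of two non-zero effective classes. Assume $c_1\cdot\beta=1$. Put
\[
\sG(q)=\sum_{n\ge1}\sigma_2(n)q^n .
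\]

\begin{prop}\label{prop:residue}
The $q$-coefficients of the two series below are rational in $p^{1/2}$, with poles of order at most $2$ at $p^{1/2}=1$. With $p=e^x$,
\[
\Res_{x=0}Z^{\piPT}_\beta(\ch_3(W))=\frac c2\,\sG(q)\,\Res_{x=0}Z^{\piPT}_\beta(\ch_2(\f)).
\]
\end{prop}

We first express the polar parts through moduli spaces of sheaves. We then combine Theorem~\ref{thm:onewall} with the symmetries of these spaces.

\subsection{Moduli of sheaves}
Let $\pi_*\tilde\beta=\beta$ and $m\in\frac12+\BZ$. Let $\theta\in\BQ$ have denominator larger than $H\cdot\tilde\beta$. Let $M^\theta_{\tilde\beta,m}$ parametrize the sheaves of class $\tilde\beta$ with $\mathrm{ch}_3=m$ whose non-zero fiber subsheaves have slope $<\theta$ and whose non-zero fiber quotients have slope $>\theta$. With $E^D=\mathcal Ext^2(E,\CO_X)$, there are isomorphisms
\begin{equation}\label{symm}
M^\theta_{\tilde\beta,m}\xrightarrow{\otimes K^{-1}}M^\theta_{\tilde\beta,m+1},\qquad
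M^\theta_{\tilde\beta,m}\xrightarrow{\otimes\CO(B_0)}M^{\theta+1}_{\tilde\beta,m+B_0\cdot\tilde\beta},\qquad
M^\theta_{\tilde\beta,m}\xrightarrow{(-)^D}M^{-\theta}_{\tilde\beta,-m}.
\end{equation}
Since $\beta$ is irreducible, for each subsheaf either the subsheaf or the quotient is a fiber sheaf. So for $\theta>0$ and $m\gg0$ this is the projective moduli space of stable sheaves for the polarization $\theta H+tL$, with $t$ determined by $w(E)=0$. We have $\chi(E)-\chi(E\otimes K)=1$. Hence there is a universal sheaf, and $\Ext^3(E,E)^\vee=\Hom(E,E\otimes K)=0$. So each of these spaces has a virtual class of dimension $1$, and the maps \eqref{symm} preserve it.

The class $\delta=\ch_3\bigl(W-(W\cdot\tilde\beta)c_1\bigr)$ and the classes $\ch_2(\gamma)$ with $\gamma\in H^4(X)$ do not depend on the choice of universal sheaf. For $\theta\in\{0\pm,1\pm\}$ set
\[
\sa^\theta(m)=\sum_{\tilde\beta}q^{W\cdot\tilde\beta}\int_{[M^\theta_{\tilde\beta,m}]^{\vir}}\delta,\qquad
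\sfb^\theta(\gamma)=\sum_{\tilde\beta}q^{W\cdot\tilde\beta}\int_{[M^\theta_{\tilde\beta,m}]^{\vir}}\ch_2(\gamma).
\]
Twisting by a line bundle of class $\lambda$ fixes $\ch_2(\gamma)$ and sends $\ch_3(\gamma')$ to $\ch_3(\gamma')+\ch_2(\lambda\gamma')$. By the first map in \eqref{symm}, $\sfb^\theta(\gamma)$ is independent of $m$, and $\sa^\theta(m)$ is a polynomial in $m$ of degree at most $1$.

\subsection{Polar parts}

\begin{lemma}\label{lem:polar}
Let $\theta\in\{0+,1\pm\}$. Up to series whose $q$-coefficients are Laurent polynomials in $p^{1/2}$,
\[
Z^\theta_\beta(\ch_3(W))\equiv i\sum_{m>0}\sa^\theta(m)\,p^m,\qquad Z^\theta_\beta(\ch_2(\gamma))\equiv i\,\sfb^\theta(\gamma)\sum_{m>0}p^m .
\]
\end{lemma}

\begin{proof}
Fix $\tilde\beta$, a value $\theta>0$ of large denominator, and $n\gg0$. Consider the $(\theta H+tL)$-semistable pairs of class $(\tilde\beta,n)$ for $t\ge\kappa+2$. There are none for $t=\kappa+2$, since then $w(F)>0$. For $t\gg0$ we get $P^\theta_\alpha$. On a wall, the strictly polystable pairs are the sums $(F',s)\oplus E$, where $(F',s)\in P^\theta_v$ has fiber class $v$ and $E\in M^\theta_{\tilde\beta',m'}$. The classes $v$ lie in a finite set independent of $n$. So for $n\gg0$ each of them occurs on exactly one wall.

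Along the way we have $H^1(Q\otimes K)=0$. Otherwise a non-zero section of $Q^D$ generates a subsheaf $\CO_Y$. Let $Q'$ be the image of the dual map $Q\to\CO_Y^D$. Then
\[
\chi(Q')\le\chi(\CO_Y^D)=c_1\cdot[Y]-\chi(\CO_Y)\le\kappa+1 .
\]
As $w(Q')\ge0$ and $t\ge\kappa+2$, the sheaf $Q'$ is a fiber sheaf. The section comes from $H^0(Q'^D)=H^1(Q'\otimes K)^\vee$, which is zero by (F1). This is a contradiction.

We also have $\Hom(Q,F\otimes K)=0$. The image $Q'$ of such a map satisfies
\[
0\le w(Q')\le w(Q')+c_1\cdot[Q']=w(Q'\otimes K^{-1})\le0 .
\]
So $Q'$ is a fiber sheaf with $w=0$, and it vanishes by the choice of $\theta$.

Thus Proposition~\ref{prop:def} applies and there are no Higgs fields. The walls are already simple, and $\det R\Gamma(F)\otimes\det R\Gamma(F\otimes K)^{-1}$ has weight one on $E$. We use it in place of $\CL$ in \eqref{master}, without flags, and apply Proposition~\ref{prop:loc} with $U=\emptyset$. All spaces are proper, so we may set $\hbar=0$. We get
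\[
\langle D\rangle^\theta_\alpha=\sum_v\Res_z\int_{[P^\theta_v]^{\vir}\times[M^\theta_{\tilde\beta',m'}]^{\vir}}\frac D{e(\BT^{\mov})}.
\]
Here $[P^\theta_v]^{\vir}$ is a $0$-cycle, so we may treat $F'$ as constant. Since $F'\otimes K\cong F'$, it cancels from the Euler class of \eqref{mov}. What remains is
\[
\frac1{e(\BT^{\mov})}=(-1)^{m'-1/2}\,\frac{e(R\Gamma(E\otimes K)e^z)}{e(R\Gamma(E)e^z)}=\frac{(-1)^{m'-1/2}}z\Bigl(1-\frac{\ch_3(c_1)}z+\cdots\Bigr).
\]
The insertion $\ch_3(W)$ restricts to $\ch_3(W)+(W\cdot\tilde\beta')z$, so its residue is $(-1)^{m'-1/2}\delta$. The insertion $\ch_2(\gamma)$ gives $(-1)^{m'-1/2}\ch_2(\gamma)$. We have $i^{2m'}(-1)^{m'-1/2}=i$, and the sum over $v$ produces the factor $\langle1\rangle^\theta_{\beta=0}\in1+q\,\BQ[p^{\pm1}][[q]]$. Finally $P^\theta_\alpha$ is empty for $n\ll0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:residue}]
Rationality and the bound on the poles follow from Lemma~\ref{lem:polar}. The series $\sum_{m>0}e^{mx}$ has residue $-1$ at $x=0$, and its derivative has no residue. So the two residues are $-i\,\sa^{0+}(0)$ and $-i\,\sfb^{0+}(\f)$.

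Apply Theorem~\ref{thm:onewall} at $\theta=1$. By Example~\ref{ex:R} and $r^2\sigma_{-2}(r)=\sigma_2(r)$, the series $Z_\beta(\ch_2(\gamma))$ do not change, and
\[
Z^{1+}_\beta(\ch_3(W))-Z^{1-}_\beta(\ch_3(W))=c\,\sG(pq)\,Z^{1-}_\beta(\ch_2(\f)).
\]
By Lemma~\ref{lem:polar} and \eqref{symm}, all four $\sfb^\theta$ are equal, say to $\sfb$, and
\[
\sa^{1+}(m)-\sa^{1-}(m)=c\,\sG(q)\,\sfb(\f).
\]
The second map in \eqref{symm} changes $\delta$ by a class $\ch_2(\gamma)$. Both $\gamma$ and the shift in $m$ depend only on the power of $q$. So the same identity holds for $\sa^{0+}(m)-\sa^{0-}(m)$. The third map in \eqref{symm} changes the sign of $\delta$, so $\sa^{0-}(-m)=-\sa^{0+}(m)$. Evaluating these polynomials at $m=0$ gives $2\,\sa^{0+}(0)=c\,\sG(q)\,\sfb(\f)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
A general Weierstra{\ss} model over $\BP^1\times\BP^1$ with $N=\CO(-1,-1)$ is smooth by Bertini's theorem. Here $c=-120$ and $c_1=c_1(\CO(1,1))$. So Proposition~\ref{prop:residue} applies to the class $\beta$ of a ruling.

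\textbf{Step 1. (The series $\sfb(\f)$)}
This is the well-known count of sections of a rational elliptic surface, compare \cite{HST}. The preimages of the rulings of class $\beta$ are the fibers of a map $X\to\BP^1$. The general one is a rational elliptic surface $R$ with irreducible fibers. A stable sheaf lives on a single fiber, and $\ch_2(\f)$ is the pullback of the point class of $\BP^1$.

For a stable sheaf on $R$ we have $\Ext^2_R(E,E)=0$ and $\Ext^2_X(E,E)=\Ext^1_R(E,E)$. So the moduli space on $R$ is smooth, and the obstruction bundle restricts to its tangent bundle. The integral of $\ch_2(\f)$ is therefore its Euler characteristic.

The relevant classes on $R$ are $C_\lambda+g\f$, where the sections $C_\lambda$ are indexed by the vectors $\lambda$ of the $E_8$ lattice. They have $W$-degree $\frac12\lambda^2+g-\frac12$, and the moduli space has dimension $2g$. The conditions on quotients and on subsheaves for $\theta=0+$ say that the Poincar\'e transform of $E$ is a sheaf and is torsion free. It has rank one, so the transform identifies the moduli space with $\Hilb^g(R)$. By G\"ottsche's formula,
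\[
\sfb(\f)=q^{-1/2}\sum_\lambda q^{\lambda^2/2}\prod_{n\ge1}(1-q^n)^{-12}=E_4/\Delta^{1/2}.
\]
The residue of $Z^{\piPT}_\beta(\ch_3(W))$ is $\frac c2\sG\cdot(-i)\sfb(\f)=60\,i\,\sG\,E_4/\Delta^{1/2}$, as claimed.

\textbf{Step 2. (Non-modularity)}
Let $\mathbb K$ be the field generated by the quasi-modular forms and $\Delta^{1/2}$. Quasi-Jacobi forms and the functions $\Theta(p^k,q)$ have Laurent expansions at $x=0$ with coefficients in $\mathbb K$. If the last claim of the theorem failed, we would therefore have $\sG\in\mathbb K$.

Put $q=e^{-t}$ and let $t\to0^+$. By the modular transformation law, each generator of $\mathbb K$ is a Laurent polynomial in $t$ whose coefficients are convergent power series in $e^{-2\pi^2/t}$. So an element of $\mathbb K$ of polynomial growth agrees with a rational function of $t$ up to an exponentially small error. In particular its asymptotic series converges.

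The Mellin transform of $\sG(e^{-t})$ is $\Gamma(s)\zeta(s)\zeta(s-2)$. Hence
\[
\sG(e^{-t})\sim\frac{2\zeta(3)}{t^3}-\frac1{12\,t}-\sum_{k\ge1\text{ odd}}\frac{\zeta(-k)\zeta(-k-2)}{k!}\,t^k .
\]
By the functional equation of $\zeta$, the $k$-th coefficient has absolute value at least $4(k+2)!/(2\pi)^{2k+4}$. This series diverges, so $\sG\notin\mathbb K$. \qed

\begin{rmk}\label{rmk:corrected}
The theory of $\pi$-stable pairs lies on one side of the slope $\theta=0$, and duality exchanges the two sides. This suggests undoing half of a wall-crossing at $\theta=0$, by setting
\[
\widehat Z_\beta(D)=Z^{\piPT}_\beta\Bigl(\exp\Bigl(-\frac c2\sum_{r\ge1}\sigma_{-2}(r)\,q^r\,\sR_{(r,0)}\Bigr)D\Bigr).
\]
This changes nothing when $c=0$ or $D=1$. By Proposition~\ref{prop:residue} it removes the residue in Theorem~\ref{thm:counter}. We expect the series $\widehat Z_\beta(D)$ to be meromorphic quasi-Jacobi forms, but have no proof.
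\end{rmk}

\begin{thebibliography}{99}
\bibitem{AJ} R.~Anderson, D.~Joyce, \emph{The Pandharipande-Thomas rationality conjecture for superpositive curve classes on projective complex 3-manifolds}, arXiv:2604.05664.
\bibitem{BF} K.~Behrend, B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997).
\bibitem{BM} T.~Bridgeland, A.~Maciocia, \emph{Fourier-Mukai transforms for K3 and elliptic fibrations}, J. Algebraic Geom. 11 (2002).
\bibitem{BK} I.~Burban, B.~Kreu{\ss}ler, \emph{Derived categories of irreducible projective curves of arithmetic genus one}, Compos. Math. 142 (2006).
\bibitem{CL} H.-L.~Chang, J.~Li, \emph{Gromov-Witten invariants of stable maps with fields}, Int. Math. Res. Not. (2012).
\bibitem{EG} D.~Edidin, W.~Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. 120 (1998).
\bibitem{HST} S.~Hosono, M.-H.~Saito, A.~Takahashi, \emph{Holomorphic anomaly equation and BPS state counting of rational elliptic surface}, Adv. Theor. Math. Phys. 3 (1999).
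\bibitem{HT} D.~Huybrechts, R.~P.~Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira-Spencer classes}, Math. Ann. 346 (2010).
\bibitem{Jo} D.~Joyce, \emph{Enumerative invariants and wall-crossing formulae in abelian categories}, arXiv:2111.04694.
\bibitem{KM} I.~Karpov, M.~Moreira, \emph{Rationality and symmetry of stable pairs generating series of Fano 3-folds}, preprint (2026).
\bibitem{KL} Y.-H.~Kiem, J.~Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).
\bibitem{KLT1} N.~Kuhn, H.~Liu, F.~Thimm, \emph{The 3-fold K-theoretic DT/PT vertex correspondence holds}, arXiv:2311.15697.
\bibitem{KLT2} N.~Kuhn, H.~Liu, F.~Thimm, \emph{Wall-crossing for invariants of equivariant 3CY categories}, arXiv:2512.23012.
\bibitem{LeP} J.~Le Potier, \emph{Syst\`emes coh\'erents et structures de niveau}, Ast\'erisque 214 (1993).
\bibitem{LP} M.~Levine, R.~Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. 176 (2009).
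\bibitem{Li} J.~Li, \emph{Zero dimensional Donaldson-Thomas invariants of threefolds}, Geom. Topol. 10 (2006).
\bibitem{Mo} T.~Mochizuki, \emph{Donaldson type invariants for algebraic surfaces}, Lecture Notes in Math. 1972, Springer (2009).
\bibitem{NY} H.~Nakajima, K.~Yoshioka, \emph{Perverse coherent sheaves on blowup, III}, Kyoto J. Math. 51 (2011).
\bibitem{OSc} G.~Oberdieck, M.~Schimpf, \emph{Pandharipande-Thomas theory of elliptic threefolds, quasi-Jacobi forms and holomorphic anomaly equations}, arXiv:2308.09652.
\bibitem{OSh} G.~Oberdieck, J.~Shen, \emph{Curve counting on elliptic Calabi-Yau threefolds via derived categories}, J. Eur. Math. Soc. 22 (2020), arXiv:1608.07073.
\bibitem{OT} J.~Oh, R.~P.~Thomas, \emph{Counting sheaves on Calabi-Yau 4-folds, I}, Duke Math. J. 172 (2023).
\bibitem{PT} R.~Pandharipande, R.~P.~Thomas, \emph{Curve counting via stable pairs in the derived category}, Invent. Math. 178 (2009).
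\bibitem{STV} T.~Sch\"urg, B.~To\"en, G.~Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015).
\bibitem{Si} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994).
\bibitem{Th} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).
\bibitem{To} Y.~Toda, \emph{Stability conditions and curve counting invariants on Calabi-Yau 3-folds}, Kyoto J. Math. 52 (2012).
\bibitem{Wa} M.~Wandel, \emph{Moduli spaces of semistable pairs in Donaldson-Thomas theory}, Manuscripta Math. 147 (2015).
\end{thebibliography}
\end{document}
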